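\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\ZD{\Z^{d}_{\ast}}
\def\Bcal{\mathcal{B}}
\def\Dcal{\mathcal{D}}
\def\Fcal{\mathcal{F}}
\def\Gcal{\mathcal{G}}
\def\Pcal{\mathcal{P}}
\def\Qcal{\mathcal{Q}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\lcm{\operatorname{lcm}}
\def\Hdim{\dim_{\rm H}}
\def\dd{\mathrm{d}}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}

\title{Sparse Davenport series with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11N35, 26A16, 28A78, 28A80, 42A55}

\begin{document}

\begin{abstract}
We determine the H\"older exponent at every point, and the spectrum of singularities, of every series $\sum a_n\{n\cdot x\}$ with summable coefficients and sparse frequencies $n\in\Z^d$. Nothing is assumed about cancellations between the jumps, or about the rate of decay of the coefficients. We also show that the sparse sets are the only sets of frequencies for which the resulting formula always holds.
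\end{abstract}

\maketitle

\section{Introduction}

Denote by $\{\,\cdot\,\}$ the \emph{sawtooth function}, that is, the odd one-periodic function which is equal to $t-1/2$ for $0<t<1$. A \emph{Davenport series} on $\R^d$, $d\geq1$, is a function of the form
\begin{equation}\label{eq:dav}
f(x)=\sum_{n\in\ZD}a_n\{n\cdot x\},
\end{equation}
where $\ZD=\Z^d\setminus\{0\}$ and $a=(a_n)$ is an odd real sequence. The \emph{frequencies} of $f$ are the elements of the support of $a$. Unless otherwise stated, $a$ belongs to $\ell^1$. This paper deals with the pointwise regularity of $f$ when the frequencies form a \emph{sparse} set, meaning that at most $R^{o(1)}$ of them have norm less than $R$.

In one variable, these series occur in the work of Riemann and Hecke, and owe their name to H.~Davenport~\cite{Dav}. Their multifractal analysis was initiated by S.~Jaffard~\cite{Jaf97,Jaf04}, who bounded the H\"older exponent from above in terms of the sizes and locations of the jumps. Series with lacunary frequencies were then treated by S.~Jaffard and S.~Nicolay~\cite{JN09,JN10}; see also~\cite{JLZ} for recent work on the case of geometric frequencies.

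To our knowledge, the most general results on sparse series are those of A.~Durand and S.~Jaffard~\cite[Theorems~1--3]{DJ}. Each jump of $f$ is an infinite sum of coefficients, and these authors assume that it is essentially as large as the largest term of that sum. Under this assumption, they prove that the upper bound given by the jumps is attained. If, in addition, the polynomial rate of decay $\gamma_a$ of the coefficients is positive and finite, they compute the spectrum of singularities and establish a large intersection property. For $\gamma_a=\infty$, they bound the spectrum by $d-1$ at finite exponents, and suggest that equality holds.

We remove the assumption on the jumps and cover the whole range $0\leq\gamma_a\leq\infty$. In particular, we confirm the value $d-1$. We also prove a converse: The formula for the H\"older exponent fails for a suitable series with frequencies in any prescribed set which is not sparse. When $\gamma_a$ is positive, our method is to regroup the terms of~\eqref{eq:dav} according to their jumps. The main difficulty is the case $\gamma_a=0$, in which large coefficients might be hidden by an infinite cascade of cancellations. We rule this out by showing that a H\"older condition at a single point forces the coefficients to decay polynomially. The proof is a sieve argument, based on an idea from the theory of Boolean functions.

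Here is the plan of the paper. Section~\ref{sec:disc} collects what is needed about the discontinuities. The results on the H\"older exponent are stated in Section~\ref{sec:sparse}, and their multifractal consequences in Section~\ref{sec:multi}. Section~\ref{sec:concl} discusses what remains open. The sieve is constructed in Section~\ref{sec:sieve}, and the theorems are proved in Sections~\ref{sec:proofrigid} to~\ref{sec:proofmulti}.

\section{Discontinuities and the jump exponent}\label{sec:disc}

We first fix some notation. Let $\Z^d_+$ be the set of vectors of $\ZD$ whose first nonzero coordinate is positive. For $q\in\ZD$, we write $l|q$ if the positive integer $l$ divides all the coordinates of $q$. The number $\tau(q)$ of such integers is $|q|^{o(1)}$, by the divisor bound. The M\"obius and Euler functions are denoted by $\mu$ and $\phi$, and $e(t)=\exp(2\pi it)$. The \emph{rate of decay} of a bounded sequence $b=(b_n)$ is
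\[
\gamma_b=\sup\Bigl\{\gamma\geq0\;\Big|\;\sup_n|n|^{\gamma}|b_n|<\infty\Bigr\}\in[0,\infty].
\]
The \emph{H\"older exponent} $h_f(x_0)$ is the supremum of the numbers $\alpha\geq0$ such that $|f(x)-P(x)|\ll|x-x_0|^{\alpha}$ near $x_0$ for some polynomial $P$.

For $q\in\ZD$, let $\Pcal_q$ be the set of integers $p$ which are coprime to the greatest common divisor of the coordinates of $q$. We put
\[
A_q=2\sum_{l=1}^{\infty}a_{lq},\qquad
H_q=\{x\in\R^d\mid q\cdot x\in\Pcal_q\},\qquad
\delta_q(x)=\dist(x,H_q),
\]
and $\Qcal=\{q\in\Z^d_+\mid A_q\neq0\}$. By~\cite[Section~3]{DJ}, the set of discontinuities of $f$ is $D=\bigcup_{q\in\Qcal}H_q$, and at each point of $H_q$ the upper and lower limits of $f$ differ by at least $|A_q|$.

\begin{df}
The \emph{jump exponent} $j_f$ vanishes on $D$, and is given elsewhere by
\[
j_f(x)=\liminf_{q\to\infty,\ q\in\Qcal}\frac{\log|A_q|}{\log\delta_q(x)},
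\]
this lower limit being infinite if $\Qcal$ is finite.
\end{df}

The following functions have their jumps on a single set $H_q$. The last assertion of the lemma is a form of Legendre's sieve.

\begin{lem}\label{lem:gq}
The function $g_q(x)=\sum_{l|q}\mu(l)\{q\cdot x/l\}$ is bounded by $\tau(q)/2$. On each component of $\R^d\setminus H_q$, it is affine with gradient $s_qq$, where $1/\tau(q)\leq s_q\leq1$. Consecutive elements of $\Pcal_q$ differ by at most $\tau(q)^2$.
\end{lem}

\begin{proof}
The function $t\mapsto\sum_{l|q}\mu(l)\{t/l\}$ is bounded by $\tau(q)/2$ and is everywhere the mean of its one-sided limits. Its jump at an integer $p$ is $-\sum_{l|q,\,l|p}\mu(l)=-\ind_{p\in\Pcal_q}$. Thus it is affine between consecutive elements of $\Pcal_q$, with slope $s_q=\sum_{l|q}\mu(l)/l$. This slope is the product of $1-1/l$ over the primes $l|q$, so it lies in $[1/\tau(q),1]$. The bound on the gaps follows by comparing the slope with the supremum.
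\end{proof}

In particular, $\delta_q(x)\leq|q|^{-1+o(1)}$. This gives the second inequality in
\begin{equation}\label{eq:upper}
h_f(x)\leq j_f(x)\leq\gamma_A.
\end{equation}
The first one is~\cite[Corollary~1]{DJ}. It holds because a H\"older condition of order $\alpha>0$ at $x$, applied around the point of $H_q$ nearest to $x$, yields $|A_q|\ll\delta_q(x)^{\alpha}$ for large $q$.

\section{Pointwise regularity of sparse series}\label{sec:sparse}

\subsection{The H\"older exponent}

Very small coefficients play no role in our arguments, so we may work with a class which is somewhat larger than that of sparse series.

\begin{df}
A sequence $a$ is \emph{essentially sparse} if, for every $C>0$,
\[
\#\{n\in\ZD\mid |n|\leq R\ \text{ and }\ |a_n|\geq R^{-C}\}\leq R^{o(1)}\qquad\text{as }R\to\infty.
\]
\end{df}

This is the case of all sequences with sparse support. It is also the case of all sequences which belong to $\ell^p$ for every $p>0$, whatever their support.

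\begin{thm}\label{thm:holder}
Let $f$ be a Davenport series whose coefficients form an essentially sparse sequence $a\in\ell^1$. Then,
\[
\forall x\in\R^d\qquad h_f(x)=\min\{\gamma_a,j_f(x)\}.
\]
More precisely, $h_f$ vanishes identically if $\gamma_a=0$, whereas $h_f=j_f$ and $\gamma_A=\gamma_a$ if $0<\gamma_a\leq\infty$.
\end{thm}

Theorem~1 in~\cite{DJ} requires that $|A_q|\geq(\sup_{l}|a_{lq}|)^{1+o(1)}$. Under that assumption, it also provides a second formula for $h_f(x)$, in which $A_q$ is replaced by $a_q$ and $\Pcal_q$ by $\Z$. That formula does not survive cancellations. For instance, let $d=1$, $\gamma>0$, $n_k=2^{k!}$ and
\[
f(x)=\sum_{k\geq2}n_k^{-\gamma}\bigl(\{2n_kx\}-\{n_kx\}\bigr).
\]
The only nonzero jumps are $A_{2n_k}=n_k^{-\gamma}$. At the point $x=\sum_k1/n_k$, we have $\delta_{2n_k}(x)\sim1/(2n_k)$, so that $h_f(x)=\gamma$. The second formula would give zero.

\subsection{Regularity at one point and decay of the coefficients}

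The Fourier expansion of the sawtooth function shows that
\begin{equation}\label{eq:fourier}
f(x)=\frac{i}{\pi}\sum_{n\in\ZD}c_n\,e(n\cdot x)\qquad\text{with}\qquad c_n=\sum_{k|n}\frac{a_{n/k}}{k}.
\end{equation}
This defines $f$ as a tempered distribution as soon as $a$ is bounded. The case $\gamma_a=0$ of Theorem~\ref{thm:holder} is contained in the next statement, which does not even require summability.

\begin{thm}\label{thm:rigid}
Let $a$ be bounded and essentially sparse. Assume that, near some point $x_0$, the distribution $f$ is a function satisfying $|f(x)-f(x_0)|\ll|x-x_0|^h$ for some $h>0$. Then $\gamma_a>0$.
\end{thm}

Results of this type are classical for trigonometric series with large gaps, see~\cite{II} and the references therein. For trigonometric series, however, sparsity is not enough: For any integers $n_k$, the sum of $k^{-2}(\sin2\pi(n_k+1)x-\sin2\pi n_kx)$ is $O(|x|)$. We shall use the high harmonics of the sawtooth function to separate such neighboring frequencies.

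\subsection{Necessity of the sparsity assumption}

Together with Theorem~\ref{thm:holder}, the following result characterizes the sparse sets of frequencies.

\begin{thm}\label{thm:converse}
Let $\Lambda$ be a symmetric subset of $\ZD$ which is not sparse. Then there are a Davenport series $f$ with frequencies in $\Lambda$ and coefficients $a\in\ell^1$, and a number $\sigma>0$, such that
\[
h_f(x)\leq\sigma<\min\{\gamma_a,j_f(x)\}\qquad\text{for almost every }x\in\R^d.
\]
\end{thm}

\section{Consequences for multifractal analysis}\label{sec:multi}

The \emph{iso-H\"older sets} and the \emph{singularity sets} of $f$ are
\[
E_f(h)=\{x\in\R^d\mid h_f(x)=h\}\quad\text{and}\quad E'_f(h)=\{x\in\R^d\setminus D\mid h_f(x)\leq h\}.
\]
Theorem~\ref{thm:holder} describes them directly in two cases. If $\gamma_a=0$, then $E_f(0)=\R^d$. If $a$ has finite support, then $h_f$ is zero on $D$ and infinite elsewhere. The next two theorems cover all the other cases. We put
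\[
\theta(h)=h/\gamma_a\quad\text{for }0\leq h<\gamma_a,\qquad\text{and}\qquad\theta(\gamma_a)=1,
\]
so that $\theta(h)=0$ for all finite $h$ when $\gamma_a=\infty$.

\begin{thm}\label{thm:spec}
Let $a\in\ell^1$ be essentially sparse, with infinite support and $0<\gamma_a\leq\infty$. Then $h_f\leq\gamma_a$ everywhere, with equality almost everywhere. For every $h\in[0,\gamma_a]$ and every nonempty open set $W\subseteq\R^d$, the set $E_f(h)\cap W$ is nonempty and
\[
\Hdim(E_f(h)\cap W)=d-1+\theta(h).
\]
Moreover, for almost every unit vector $u$, every open segment parallel to $u$ meets each of these sets $E_f(h)$ in a nonempty set of Hausdorff dimension $\theta(h)$.
\end{thm}

For $0<s\leq d$, K.~Falconer's class $\Gcal^s$ of \emph{sets with large intersection}~\cite{Fal} consists of the $G_\delta$-sets such that every countable intersection of similar copies has Hausdorff dimension at least $s$.

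\begin{thm}\label{thm:lip}
Under the assumptions of Theorem~\ref{thm:spec}, let $0<h\leq\gamma_a$ and $s=d-1+\theta(h)$. In every nonempty open set, $E'_f(h)$ has Hausdorff dimension $s$ and packing dimension $d$. If $s>0$, then $E'_f(h)$ contains a set of the class $\Gcal^s$.
\end{thm}

Note that the dimension formula of Theorem~\ref{thm:lip} fails for the series given by Theorem~\ref{thm:converse}, since $E'_f(\sigma)$ then has full measure while $\sigma<\gamma_a$.

\section{Concluding remarks and an open problem}\label{sec:concl}

The above theorems give the H\"older exponent and the spectrum of every sparse Davenport series with summable coefficients. They leave open one question about the jumps themselves. When $\gamma_a=0$, we prove that $h_f$ vanishes without deciding whether $j_f$ does. Equivalently, we do not know whether a sparse sequence $a\in\ell^1$ can satisfy $\gamma_a=0<\gamma_A$. If it cannot, the formula of Theorem~\ref{thm:holder} reduces to $h_f=j_f$ for all sparse series. If it can, there are sparse series whose irregularity is not explained by their individual jumps. Neither answer would alter the values found here.

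\section{Sieve weights with small Wiener norm}\label{sec:sieve}

In this section, $L$ tends to infinity. We fix a smooth function $\psi\geq0$, supported in $[1,2]$ and with integral one. For a function $w$ on the positive integers $l\leq2L$, we define its mean on the multiples of $b\geq1$ by
\[
M_b(w)=\frac bL\sum_{t\geq1}\psi\Bigl(\frac{tb}{L}\Bigr)w(tb).
\]
Clearly, $|M_b(w)|\ll\max|w|$. The \emph{Wiener norm} $\|w\|$ is the infimum of $\sum_i|\alpha_i|$ over all finite representations $w(l)=\sum_i\alpha_ie(l\vartheta_i)$, with $\vartheta_i\in\R$, which are valid for $l\leq2L$. This norm is submultiplicative, and the indicator function of the multiples of any integer has norm at most one.

\begin{prp}\label{prp:sieve}
Let $0<\beta\leq1/10$ and $\eta=\beta^2/10$. Let $\Bcal$ be a set of at most $L^{o(1)}$ integers in $(L^{\beta},2L]$. Then there is a function $w$ such that:
\begin{itemize}
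\item[(a)] $\max|w|\leq L^{o(1)}$ and $\|w\|\leq L^{6\beta+o(1)}$;
\item[(b)] $M_b(w)=\ind_{b=1}+O(L^{-\eta})$ uniformly for $b\leq L^{\beta}$;
\item[(c)] $M_b(|w|)=O(L^{-\eta})$ uniformly for $b\in\Bcal$.
\end{itemize}
\end{prp}

The function $w$ will be a product $w_1w_2w_3$. The first two factors eliminate the multiples of the elements of $\Bcal$, and the third one adjusts the means. The construction of $w_1$ adapts J.~H\aa stad's switching lemma~\cite{Has}, in the way in which Y.~Mansour~\cite{Man} used it to bound Fourier coefficients of Boolean functions; see also~\cite{LT}. We only need a monotone version, which has a short proof.

For a multilinear polynomial $P=\sum_T\lambda_T\prod_{v\in T}x_v$ and $y>0$, we write $|P|_y=\sum_T|\lambda_T|y^{\#T}$.

\begin{lem}\label{lem:hit}
Let $\Fcal$ be a family of subsets of a finite set $Z$, each with at most $k$ elements. Let $P$ be the multilinear polynomial whose value at the indicator vector of $U\subseteq Z$ is one if $U$ meets every member of $\Fcal$, and zero otherwise. If $ky\leq1/4$, then $|P|_y\leq1$.
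\end{lem}

\begin{proof}
We use induction on $\#Z$. If $\Fcal$ is empty or contains the empty set, then $P$ is equal to $1$ or $0$. Otherwise, we pick $F\in\Fcal$ and distinguish the possible values $B$ of $U\cap F$. This gives
\[
P=\sum_{\emptyset\neq B\subseteq F}P_B\prod_{v\in B}x_v\prod_{v\in F\setminus B}(1-x_v),
\]
where $P_B$ is the polynomial associated with the family $\{F'\setminus F\mid F'\in\Fcal,\ F'\cap B=\emptyset\}$ of subsets of $Z\setminus F$. Hence $|P|_y\leq(1+2y)^{\#F}-(1+y)^{\#F}\leq\exp(1/2)-1<1$.
\end{proof}

We now prove Proposition~\ref{prp:sieve}. Put $z=(\log L)^{4/\beta}$, and let $\Bcal_1$ be the set of elements of $\Bcal$ whose prime factors all exceed $z$.

\subsection{The large primes}

Let $\Omega$ be the set of prime powers $v=p^{r}\leq2L$ with $p>z$ and $r\geq1$, and put $\pi_v=p^{-\beta/2}$. Let $\Omega(l)$ be the set of those which divide $l$. For $Z\subseteq\Omega$, let $\Theta(Z)$ be zero if $Z\supseteq\Omega(b)$ for some $b\in\Bcal_1$, and one otherwise. Consider a random set $V\subseteq\Omega$ which contains each $v$ independently with probability $\pi_v$, and define
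\[
G(X)=\E\,\Theta(X\cup V)\qquad\text{for }X\subseteq\Omega.
\]
For $b\in\Bcal_1$, we have $\Prob(\Omega(b)\subseteq V)=b^{-\beta/2}\leq L^{-\beta^2/2}$. Thus $G(\emptyset)\geq1/2$ for large $L$, and we may put
\[
w_1(l)=G(\Omega(l))/G(\emptyset).
\]
As $G$ is nonincreasing, $0\leq w_1\leq1$. Moreover, $w_1$ vanishes on the multiples of every $b\in\Bcal_1$.

Let us expand $G(X)=\sum_{T\subseteq X}g(T)$, where
\[
g(T)=\E\sum_{X\subseteq T}(-1)^{\#(T\setminus X)}\Theta(X\cup V).
\]
The last sum vanishes if $V$ meets $T$. Otherwise, with $Z=V\cup T$, it is equal to $\sum_{U\subseteq T}(-1)^{\#U}\Theta(Z\setminus U)$. Up to its sign, this is the coefficient $\lambda_{Z,T}$ of $\prod_{v\in T}x_v$ in the multilinear polynomial which represents $U\mapsto\Theta(Z\setminus U)$ on the subsets of $Z$. Therefore,
\[
|g(T)|\leq\sum_{Z\supseteq T}\Prob(V=Z\setminus T)\,|\lambda_{Z,T}|
\leq\prod_{v\in T}\pi_v^{-1}\sum_{Z\supseteq T}\Prob(V=Z)\,|\lambda_{Z,T}|.
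\]
Now, $\Theta(Z\setminus U)=1$ if and only if $U$ meets every set $\Omega(b)$, $b\in\Bcal_1$, which is contained in $Z$. These sets have at most $\log_2(2L)$ elements, and $\pi_v\leq y$ with $y=(\log L)^{-2}$. For large $L$, Lemma~\ref{lem:hit} then yields
\[
\sum_T|g(T)|\prod_{v\in T}\pi_v^2\leq\sum_Z\Prob(V=Z)\sum_{T\subseteq Z}|\lambda_{Z,T}|\,y^{\#T}\leq1.
\]
Finally, $\prod_{v\in T}\pi_v^2\geq\lcm(T)^{-\beta}$, and $T\subseteq\Omega(l)$ if and only if $\lcm(T)$ divides $l$. For $l\leq2L$, only the sets $T$ with $\lcm(T)\leq2L$ matter, so that
\begin{equation}\label{eq:w1}
w_1(l)=\sum_{m|l}\lambda'_m\qquad\text{with}\qquad\lambda'_1=1\quad\text{and}\quad\sum_m|\lambda'_m|\leq2(2L)^{\beta}.
\end{equation}

\subsection{The small primes}

Call an integer \emph{smooth} if it has no prime factor larger than $z$, and let $l^{\flat}$ be the largest smooth divisor of $l$. Let $\Dcal$ consist of $1$ and of the smooth divisors of the integers $tb$ with $t\leq L^{\beta}$ and $b\in\Bcal$. By the divisor bound, $\#\Dcal\leq L^{\beta+o(1)}$. We put
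\[
w_2(l)=\sum_{m\in\Dcal,\ m|l}\mu(m),
\]
so that $|w_2(l)|\leq\tau(l)$.

Let $b\in\Bcal\setminus\Bcal_1$; then $b^{\flat}>1$. If $t^{\flat}\leq L^{\beta}$, the elements of $\Dcal$ dividing $tb$ are exactly the divisors of $t^{\flat}b^{\flat}$, and therefore $w_2(tb)=0$. The remaining values of $t$ are counted by Rankin's method. With $\sigma=\beta/8$, we have $z^{\sigma}=(\log L)^{1/2}$, whence
\[
\sum_{m>L^{\beta},\ m\text{ smooth}}\frac1m\leq L^{-\beta\sigma}\prod_{p\leq z}\frac1{1-p^{\sigma-1}}
\leq L^{-\beta\sigma}\exp\bigl(O(z^{\sigma}\log z)\bigr)=L^{-\beta^2/8+o(1)}.
\]
Taking $w_1$ into account, we conclude that, for every $b\in\Bcal$,
\begin{equation}\label{eq:w2}
\#\{t\leq2L/b\mid w_1(tb)w_2(tb)\neq0\}\leq\frac Lb\,L^{-\beta^2/8+o(1)}.
\end{equation}

\subsection{Adjusting the means}

The last factor is the truncated Ramanujan expansion which D.~R.~Heath-Brown~\cite{HB} used to approximate the von Mangoldt function. With $Q=L^{4\beta}$, let
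\[
w_3(l)=\sum_{q\leq Q}\frac{\mu(q)}{\phi(q)}\sum_{u\bmod q,\ \gcd(u,q)=1}e\Bigl(\frac{ul}{q}\Bigr).
\]
Plainly $\|w_3\|\leq Q$. For square-free $q$, the inner sum has modulus $\phi(\gcd(q,l))$. Hence $|w_3(l)|\leq\tau(l)\sum_{q\leq Q}1/\phi(q)\leq L^{o(1)}$.

For $b,q\leq Q$, Poisson's formula gives
\[
\frac bL\sum_{t}\psi\Bigl(\frac{tb}{L}\Bigr)e\Bigl(\frac{utb}{q}\Bigr)
=\sum_{r\in\Z}\widehat\psi\Bigl(\frac Lb\Bigl(r-\frac{ub}{q}\Bigr)\Bigr)=\ind_{q|b}+O(L^{-2}),
\]
because the nonzero arguments of $\widehat\psi$ have modulus at least $L/Q^2\geq L^{1/5}$. Summing over $u$ and $q$, we get
\begin{equation}\label{eq:w3}
M_b(w_3)=\ind_{b=1}+O(L^{-1})\qquad\text{for }b\leq Q.
\end{equation}

Let $w=w_1w_2w_3$. By~\eqref{eq:w1} and the definition of $w_2$, we may write $w_1(l)w_2(l)=\sum_{m|l}\lambda_m$, with $\lambda_1=1$ and $\sum_m|\lambda_m|\leq L^{2\beta+o(1)}$. Property~(a) follows, and then~(c) is a consequence of~\eqref{eq:w2}. For $b\leq L^{\beta}$, we have
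\[
M_b(w)=\sum_m\lambda_m\frac{b}{\lcm(b,m)}M_{\lcm(b,m)}(w_3).
\]
By~\eqref{eq:w3}, the terms with $\lcm(b,m)\leq Q$ contribute $\ind_{b=1}+O(L^{2\beta-1+o(1)})$. The other ones contribute at most $L^{2\beta+o(1)}b/Q\leq L^{-\beta+o(1)}$. This proves~(b), and thus Proposition~\ref{prp:sieve}.\qed

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:proofrigid}

We may assume that $h\leq1$. Let $\beta=h/10$ and $\eta=\beta^2/10$. Given a large vector $n\in\ZD$, put
\[
L=|n|^{1/2}\qquad\text{and}\qquad Y=L^{1-\beta}.
\]
We shall recover the coefficient $c_n$ of~\eqref{eq:fourier} by testing $f$, at distance about $1/Y$ from $x_0$, against the harmonics $e(ln\cdot x)$ with $L\leq l\leq2L$.

\subsection{Interfering frequencies}

For $m\in\ZD$, let
\[
\Gamma_m=\{(k,l)\in\N^2\mid L\leq l\leq2L\ \text{ and }\ |km-ln|<Y\}.
\]
The elements of $\Gamma_m$ satisfy $l|n|/2\leq k|m|\leq4L^3$. In particular, $\Gamma_m$ is empty if $|m|>4L^3$. If $(k,l)$ and $(k',l')$ belong to $\Gamma_m$, then
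\[
|kl'-k'l|\,|m|=|l'(km-ln)-l(k'm-l'n)|<4LY.
\]
Let us say that $m$ is \emph{resonant} if $|m|>4LY$ and $\Gamma_m\neq\emptyset$. In that case, the last inequality shows that the elements of $\Gamma_m$ are all multiples of a single pair $(k_m,l_m)$ of coprime positive integers.

Since $a$ is essentially sparse, the set
\[
S=\{m\in\ZD\mid|m|\leq4L^3\ \text{ and }\ |a_m|\geq L^{-3d-1}\}
\]
has at most $L^{o(1)}$ elements. Let $\Bcal$ be the set of integers $l_m>L^{\beta}$ associated with the resonant vectors $m\in S$, and let $w$ be given by Proposition~\ref{prp:sieve}. Fix a Schwartz function $\chi$ on $\R^d$, with integral one, whose Fourier transform is supported in the open unit ball. Our test function is
\[
\varphi(x)=Y^d\chi(Y(x-x_0))\,\Phi(n\cdot x),\qquad\text{where}\qquad
\Phi(t)=\sum_l\frac lL\psi\Bigl(\frac lL\Bigr)w(l)e(-lt).
\]
We also put $\kappa(\zeta)=\int e(\zeta\cdot x)Y^d\chi(Y(x-x_0))\,\dd x$. This function is $O(1)$, vanishes for $|\zeta|\geq Y$, and satisfies $\kappa(0)=1$.

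\subsection{Use of the H\"older condition}

Write $f=f(x_0)+f_1+f_2$, where $f_1$ is a function with $|f_1(x)|\ll|x-x_0|^h$ on $\R^d$, and $f_2$ is a tempered distribution which vanishes near $x_0$. The integral of $\varphi$ is zero, because $\kappa(-ln)=0$ for $l\geq1$. Outside any fixed neighborhood of $x_0$, each derivative of $\varphi$ is $O(L^{-N}(1+|x|)^{-N})$ for all $N$. Hence $\langle f_2,\varphi\rangle=O(L^{-1})$.

By Poisson's formula, the integral of $|\sum_l(l/L)\psi(l/L)e(-lt)|$ over $[0,1]$ is bounded. It follows that $\int_0^1|\Phi|\ll\|w\|$. Some coordinate of $n$ exceeds $Y$ in modulus, so the mean of $|\Phi(n\cdot x)|$ on any axis-parallel cube of side $1/Y$ is at most $2\int_0^1|\Phi|$. Tiling $\R^d$ by such cubes, we find that $|\langle f_1,\varphi\rangle|\ll Y^{-h}\|w\|$. As $Y^{h}\geq L^{9\beta}$, we obtain
\begin{equation}\label{eq:small}
|\langle f,\varphi\rangle|\leq L^{-3\beta+o(1)}.
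\end{equation}

\subsection{End of the proof}

The Fourier transform of $\varphi$ has compact support, so~\eqref{eq:fourier} expresses $\langle f,\varphi\rangle$ as a finite sum:
\[
\langle f,\varphi\rangle=\frac i\pi\sum_ma_m\Sigma_m,\qquad
\Sigma_m=\sum_{(k,l)\in\Gamma_m}\frac{l}{kL}\psi\Bigl(\frac lL\Bigr)w(l)\kappa(km-ln).
\]
On the other hand, $c_n=\sum_ma_m\omega_m$, where $\omega_m=1/k$ if $n=km$ for some positive integer $k$, and $\omega_m=0$ otherwise. Let us compare $\Sigma_m$ with $\omega_m$.

Suppose first that $|m|\leq4LY$. For each $l$, at most $1+2Y/|m|$ values of $k$ occur in $\Gamma_m$, and they satisfy $l/(kL)\leq2|m|/L^3$. Thus,
\[
|\Sigma_m|\leq L^{o(1)}\frac{|m|+Y}{L^2}\leq L^{-\beta+o(1)},\qquad\text{while}\qquad\omega_m\leq\frac{|m|}{|n|}\leq4L^{-\beta}.
\]

Suppose now that $|m|>4LY$. If $n=km$ with $k\geq1$, then $m$ is resonant and $(k_m,l_m)=(k,1)$. So $\Sigma_m=\omega_m=0$ unless $m$ is resonant. For resonant $m$,
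\[
\Sigma_m=\frac1{k_m}\cdot\frac{l_m}{L}\sum_{t\geq1}\psi\Bigl(\frac{tl_m}{L}\Bigr)w(tl_m)\,\kappa\bigl(t(k_mm-l_mn)\bigr),
\]
and in particular $|\Sigma_m|\ll M_{l_m}(|w|)\leq L^{o(1)}$. If $m$ also belongs to $S$, there are two cases.
\begin{itemize}
\item If $l_m>L^{\beta}$, then $\omega_m=0$, and $\Sigma_m=O(L^{-\eta})$ by property~(c).
\item If $l_m\leq L^{\beta}$, then $t|k_mm-l_mn|<Y$ for some $t\geq L/l_m\geq Y$. The integer vector $k_mm-l_mn$ must therefore vanish. By property~(b), $\Sigma_m=M_{l_m}(w)/k_m=\omega_m+O(L^{-\eta})$.
\end{itemize}

We have shown that $\Sigma_m-\omega_m$ is $O(L^{-\eta})$ on $S$, is at most $L^{o(1)}$ in modulus everywhere, and vanishes for $|m|>4L^3$. The vectors outside $S$ thus contribute at most $L^{-1+o(1)}$ to $\sum_m|a_m||\Sigma_m-\omega_m|$. In view of~\eqref{eq:small}, we get $|c_n|\leq L^{-\eta+o(1)}$. Consequently, $|c_n|\ll|n|^{-\eta/3}$ on $\ZD$. By M\"obius inversion,
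\[
|a_n|=\Bigl|\sum_{k|n}\frac{\mu(k)}{k}c_{n/k}\Bigr|\ll\tau(n)|n|^{-\eta/3},
\]
so that $\gamma_a>0$.\qed

\section{Proof of Theorem~\ref{thm:holder}}

If $\gamma_a=0$, Theorem~\ref{thm:rigid} shows that $h_f$ vanishes everywhere. From now on, $\gamma_a>0$. We first regroup the series, using the inversion formula for the jumps which appears in~\cite{Jaf04} and~\cite[Section~4]{DJ}.

\begin{lem}\label{lem:regroup}
Let $a$ be essentially sparse with $\gamma_a>0$. Then $\gamma_A=\gamma_a$, and
\begin{equation}\label{eq:sums}
\sum_{q\in\Qcal}\tau(q)|A_q|^{\eps}<\infty\quad\text{for }\eps>0,\qquad
\sum_{q\in\Qcal}|q|\,|A_q|^{s}<\infty\quad\text{for }s>1/\gamma_a.
\end{equation}
Moreover, $f=\sum_{q\in\Qcal}A_qg_q$, and $\Qcal$ is infinite if the support of $a$ is.
\end{lem}

\begin{proof}
Let $0<\gamma<\gamma_a$. If $t$ is small and $|a_n|\geq t$, then $|n|\leq t^{-1/\gamma}$. By essential sparsity, there are at most $t^{-o(1)}$ such vectors. Hence $a\in\ell^{\eps}$ for all $\eps>0$. Since $\tau(n)\ll|a_n|^{-\eps/2}$ on the support of $a$, we have for $0<\eps\leq1$
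\[
\sum_q|A_q|^{\eps}\leq2\sum_n\tau(n)|a_n|^{\eps}<\infty.
\]
The case $\eps=1$ justifies the rearrangement in
\begin{equation}\label{eq:inv}
\sum_{l\geq1}\mu(l)A_{ln}=2\sum_{k\geq1}a_{kn}\sum_{l|k}\mu(l)=2a_n.
\end{equation}
Both $a$ and $A$ belong to $\ell^{\eps}$, so $|A_q|\ll\sup_l|a_{lq}|^{1-\eps}$ and $|a_n|\ll\sup_l|A_{ln}|^{1-\eps}$. Letting $\eps\to0$, we get $\gamma_A=\gamma_a$. Thus $|q|\ll|A_q|^{-1/\gamma}$ on $\Qcal$, and~\eqref{eq:sums} follows. Inserting~\eqref{eq:inv} in $f(x)=2\sum_{n\in\Z^d_+}a_n\{n\cdot x\}$ produces an absolutely convergent double series, which is equal to $\sum_qA_qg_q(x)$. The last assertion also follows from~\eqref{eq:inv}.
\end{proof}

By~\eqref{eq:upper}, we have $h_f\leq j_f\leq\gamma_a$. It remains to show that $h_f(x_0)\geq\alpha$ whenever $0<\alpha<j_f(x_0)$. Such a point $x_0$ lies outside $D$, so there is a constant $C$ with $|A_q|\leq C\delta_q(x_0)^{\alpha}$ for all $q\in\Qcal$.

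Let $r=|x-x_0|\in(0,1)$ and $\Qcal_r=\{q\in\Qcal\mid|A_q|>Cr^{\alpha}\}$. If $q\in\Qcal_r$, then $\delta_q(x_0)>r$, so that $g_q$ is affine between $x_0$ and $x$. The other terms are handled by Lemma~\ref{lem:gq} and the first series in~\eqref{eq:sums}. For each $\eps\in(0,1)$, we obtain
\[
f(x)-f(x_0)=v_r\cdot(x-x_0)+O(r^{\alpha(1-\eps)}),\qquad\text{where}\qquad v_r=\sum_{q\in\Qcal_r}A_qs_qq.
\]
Now write $|q||A_q|=|A_q|^{1-1/\alpha}\cdot|q||A_q|^{1/\alpha}$. The last factor is summable by~\eqref{eq:sums}, because $\alpha<\gamma_a$. If $\alpha\leq1$, we deduce that $|v_r|\ll r^{\alpha-1}$. If $\alpha>1$, we deduce that the series $v=\sum_{q\in\Qcal}A_qs_qq$ converges and that $|v-v_r|\ll r^{\alpha-1}$. In both cases, $f$ differs from a fixed affine function by $O(r^{\alpha(1-\eps)})$. Hence $h_f(x_0)\geq\alpha$.\qed

\section{Proof of Theorem~\ref{thm:converse}}

As $\Lambda$ is not sparse, the pigeonhole principle provides a number $\sigma\in(0,1/5]$, an index $i$, powers of two $R_1<R_2<\cdots$, and sets $S_k\subseteq\Lambda\cap\Z^d_+$ with $N_k=\lceil R_k^{\sigma}\rceil$ elements, such that
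\[
\forall n\in S_k\qquad R_k\leq|n_i|=|n|_{\infty}<2R_k.
\]
Let the $\xi_n$ be independent uniformly distributed signs, and let
\[
f(x)=\sum_{k\geq1}N_k^{-3/2}\sum_{n\in S_k}\xi_n\{n\cdot x\}.
\]
The coefficients of this series are summable, and $\gamma_a=3\sigma/2$. We show that it almost surely has the required property.

Fix a point $x$ such that all the numbers $n\cdot x$, $n\in\ZD$, are irrational. Let $t_k$ be the $i$-th basis vector divided by $4R_k$. For $n\in S_k$, the increment $\{n\cdot(x+t_k)\}-\{n\cdot x\}$ is congruent to $n\cdot t_k$ modulo one, so its modulus is at least $1/4$. By Erd\H{o}s's form of the Littlewood--Offord inequality~\cite{Erd}, a sum of $N$ such numbers with random signs falls in a given interval of length $\lambda\geq1$ with probability $O(\lambda/\sqrt N)$. Conditioning on the signs indexed outside $S_k$, we get
\[
\Prob\bigl(|f(x+t_k)-f(x)|\leq k^{-2}N_k^{-1}\bigr)\ll k^{-2}.
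\]
Since $k^{-2}N_k^{-1}=|t_k|^{\sigma+o(1)}$ and $\sigma<1$, the Borel--Cantelli lemma gives $h_f(x)\leq\sigma$ almost surely. By Fubini's theorem, almost surely, this holds for almost every $x$.

We turn to the jumps. For $q\in\Z^d_+$, let $N_{k,q}$ be the number of multiples of $q$ in $S_k$, and let $A_{k,q}$ be their contribution to $A_q$. We have $N_{k,q}\leq N_k$, $|q|N_{k,q}\ll R_k$ and $\sum_qN_{k,q}\leq N_kR_k^{o(1)}$. Put $s=1/\sigma-1/2$, so that $s>4$. By Khintchine's inequality,
\[
\E\sum_q|q||A_{k,q}|^s\ll N_k^{-3s/2}\sum_q|q|N_{k,q}^{s/2}\leq R_k^{1+o(1)}N_k^{-s-1}=R_k^{-\sigma/2+o(1)}.
\]
Minkowski's inequality then shows that $\sum_q|q||A_q|^s$ is almost surely finite. The points of $[0,1]^d$ at which $\delta_q(x)\leq|A_q|^s$ form a set of measure at most $2|q||A_q|^s$. By the Borel--Cantelli lemma again, $j_f\geq1/s>\sigma$ almost everywhere.\qed

\section{Proof of Theorems~\ref{thm:spec} and~\ref{thm:lip}}\label{sec:proofmulti}

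We write $\gamma=\gamma_a$. By Theorem~\ref{thm:holder}, $h_f=j_f\leq\gamma$. By Lemma~\ref{lem:regroup}, there is a sequence $q_k\to\infty$ in $\Qcal$ such that $-\log|A_{q_k}|/\log|q_k|\to\gamma$. We may also assume that $q_k/|q_k|$ converges to a unit vector $v$.

\subsection{Upper bounds}\label{subsec:upper}

Let $h<\alpha<\gamma$. If $x\notin D$ and $h_f(x)\leq h$, then $\delta_q(x)<|A_q|^{1/\alpha}$ for infinitely many $q\in\Qcal$. Within a fixed ball, the points satisfying this inequality for a given $q$ can be covered by $O(|q||A_q|^{-(d-1)/\alpha})$ balls of radius $|A_q|^{1/\alpha}$. By~\eqref{eq:sums}, the series $\sum_q|q||A_q|^{\vartheta/\alpha}$ converges for $\vartheta>\alpha/\gamma$. As $D$ is a countable union of hyperplanes, we infer that
\[
\Hdim\{x\in\R^d\mid h_f(x)\leq h\}\leq d-1+\theta(h)<d\qquad\text{for }h<\gamma.
\]
This gives the upper bounds on the dimensions of $E_f(h)$ and $E'_f(h)$. It also shows that $h_f=\gamma$ almost everywhere.

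\subsection{The iso-H\"older sets along a line}

Almost every unit vector $u$ has the following properties: $u\cdot v\neq0$; $q\cdot u\neq0$ for all $q\in\ZD$; and $|q\cdot u|/|q|=|A_q|^{o(1)}$ as $q\to\infty$ in $\Qcal$. The last one follows from~\eqref{eq:sums} and the Borel--Cantelli lemma, since the unit vectors with $|q\cdot u|<|q||A_q|^{\eps}$ form a set of measure $O(|A_q|^{\eps})$.

Fix such a vector $u$, a point $x_1\in\R^d$ and a nonempty bounded open interval $I$. Let
\[
\tilde h(t)=h_f(x_1+tu)\qquad\text{and}\qquad T_q=\{t\in\R\mid x_1+tu\in H_q\}.
\]
The function $\tilde h$ vanishes on the countable set $T=\bigcup_{q\in\Qcal}T_q$. We have $\delta_q(x_1+tu)=\dist(t,T_q)|q\cdot u|/|q|$, so that
\begin{equation}\label{eq:line}
\forall t\notin T\qquad\frac1{\tilde h(t)}=\limsup_{q\to\infty,\ q\in\Qcal}\frac{\log\dist(t,T_q)}{\log|A_q|}.
\end{equation}
A bounded interval contains $O(|q|)$ points of $T_q$. The covering argument of Section~\ref{subsec:upper} therefore gives
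\begin{equation}\label{eq:upperline}
\Hdim\{t\in\R\mid\tilde h(t)\leq h\}\leq\theta(h)\qquad\text{for }h<\gamma.
\end{equation}
By Lemma~\ref{lem:gq}, the set $T_{q_k}$ meets every closed interval of length
\[
\Delta_k=\tau(q_k)^2/|q_k\cdot u|=|q_k|^{-1+o(1)}.
\]
In particular, $T$ is dense.

We claim that $\{t\in I\mid\tilde h(t)=h\}$ is nonempty and has dimension $\theta(h)$. For $h=0$ and $h=\gamma$, this follows from~\eqref{eq:upperline} and the density of $T$. So let $0<h<\gamma$.

\subsubsection*{The case where $\gamma$ is finite}

Put $\rho_k=|A_{q_k}|^{1/h}=\Delta_k^{\gamma/h+o(1)}$ for $k\geq1$, and choose a compact interval of length $\rho_0\in(0,1)$ in $I$. Passing to a subsequence, we may assume that
\[
\rho_k\leq\Delta_k\leq\rho_{k-1}/8\qquad\text{and}\qquad\log(\rho_0\cdots\rho_{k-1})=o(|\log\Delta_k|).
\]
Starting from that interval, we build a Cantor set. Each interval of generation $k-1$ is split into $m_k=\lfloor\rho_{k-1}/(4\Delta_k)\rfloor$ equal parts. In the interior of each part, we keep a closed interval of length $\rho_k$ centered at a point of $T_{q_k}$. By~\eqref{eq:line}, $\tilde h\leq h$ on the limit set.

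This set carries a probability measure $\nu$ which gives to each interval of generation $k$ the mass
\[
\nu_k=(m_1\cdots m_k)^{-1}=\Delta_k^{1+o(1)}=\rho_k^{h/\gamma+o(1)}.
\]
An interval $J$ of length $r\in[\rho_k,\rho_{k-1})$ meets $O(1+r/\Delta_k)$ intervals of generation $k$. For every $\vartheta<h/\gamma$, we thus have
\[
\nu(J)\ll\nu_k+\nu_{k-1}r/\rho_{k-1}\ll r^{\vartheta}.
\]
Hence $\nu$ vanishes on the sets of dimension less than $h/\gamma$. By~\eqref{eq:upperline}, $\tilde h=h$ almost everywhere for $\nu$, and the claim follows.

\subsubsection*{The case where $\gamma$ is infinite}

It suffices to find one point $t\in I$ with $\tilde h(t)=h$. To each point of $T_q\cap I$, for $q\in\Qcal$, we attach the radius $|A_q|^{1/h}$. We list these points, with their possible repetitions, as $t_1,t_2,\ldots$, in such a way that the radii $r_1,r_2,\ldots$ are nonincreasing. By~\eqref{eq:sums}, $\sum_ir_i^{\eps}<\infty$ for all $\eps>0$. Therefore,
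\[
R_i=\sum_{i'\geq i}r_{i'}=r_i^{1+o(1)}.
\]
Let $B_i=(t_i-r_i,t_i+r_i)$, choose $i_0$ such that $2R_{i_0}$ is less than the length of $I$, and let $F$ be the closed set $\R\setminus\bigcup_{i\geq i_0}B_i$. Call a compact interval $J\subseteq I$ \emph{good} if $J\cap F$ has positive measure. There is a good interval which avoids $t_1,\ldots,t_{i_0-1}$.

We show that, for every good interval $J$ and every $N\geq i_0$, some good subinterval of $J$ lies within distance $4R_i$ of $t_i$ for some $i>N$. The set $J\setminus\bigcup_{i_0\leq i\leq N}B_i$ is a finite union of compact intervals, and one of them, say $J'$, is good. As $T$ is dense, there is a smallest index $i>N$ such that $B_i$ meets $J'$. If $J'$ has length at most $3R_i$, it is the required interval. Otherwise, take a compact subinterval of $J'$ of length $3R_i$ which meets $B_i$. Its part outside $F$ is covered by the intervals $B_{i'}$ with $i'\geq i$, whose lengths add up to $2R_i$. So it is good, as required.

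Iterating this step gives nested good intervals, which shrink to a point $t\in F\cap I$ outside $T$. This point satisfies $|t-t_i|\geq r_i$ for all $i\geq i_0$, and $|t-t_i|\leq r_i^{1+o(1)}$ for infinitely many $i$. The points of $T$ outside $I$ stay away from $t$, so~\eqref{eq:line} gives $\tilde h(t)=h$.

\medskip

This proves the assertion of Theorem~\ref{thm:spec} about segments. For $d\geq2$, we now use the slicing inequality~\cite[Theorem~7.7]{Mat}. It implies that a set has positive $(d-1+\vartheta)$-dimensional Hausdorff measure if its intersections with a positive-measure family of parallel lines all have positive $\vartheta$-dimensional measure, where $\vartheta\geq0$. Hence $\Hdim(E_f(h)\cap W)\geq d-1+\theta(h)$, and Theorem~\ref{thm:spec} is proved.\qed

\subsection{Large intersection properties}

For $h>0$, we have $E_f(h)\subseteq E'_f(h)$, so the Hausdorff dimension of $E'_f(h)$ is already known. We shall use two results from~\cite[Theorems~A and~B]{Fal}. First, $\Gcal^s$ is closed under countable intersections. Second, a $G_\delta$-set $E$ belongs to $\Gcal^s$ if there is $c>0$ with the following property: For every $t\in(0,s)$, every dyadic cube $K$ and every covering of $E\cap K$ by dyadic cubes $U_i$, one has $\sum_i|U_i|^t\geq c|K|^t$, where $|\cdot|$ denotes diameter. In particular, the $G_\delta$-set of full measure $\R^d\setminus D$ belongs to all the classes $\Gcal^s$.

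Let $0<h<\gamma$. We keep the notation $\rho_k=|A_{q_k}|^{1/h}$, and now put $\Delta_k=\tau(q_k)^2/|q_k|$; thus $\rho_k=o(\Delta_k)$. By Lemma~\ref{lem:gq}, $H_{q_k}$ contains a doubly infinite sequence of parallel hyperplanes whose consecutive distances lie between $\Delta_k$ and $3\Delta_k$. Let $F_k$ be their open $\rho_k$-neighborhood. By Theorem~\ref{thm:holder},
\begin{equation}\label{eq:limsup}
(\R^d\setminus D)\cap\bigcap_{N\geq1}\bigcup_{k\geq N}F_k\subseteq E'_f(h).
\end{equation}
The left-hand side is a dense $G_\delta$-set, so it has packing dimension $d$ in every nonempty open set. The same is true of $E'_f(\gamma)=\R^d\setminus D$, which settles the case $h=\gamma$.

Assume that $s=d-1+\theta(h)$ is positive, and let $0<t<s$. We can choose $\vartheta\in[0,1)$ such that $t\leq d-1+\vartheta$ and $\Delta_k\rho_k^{-\vartheta}\to0$: Take $\vartheta=0$ if $\gamma$ is infinite, and $\vartheta$ slightly less than $h/\gamma$ otherwise. Let $K$ be a dyadic cube. For large $k$, the set $F_k\cap K$ has volume $\gg|K|^d\rho_k/\Delta_k$. A set $U$ of diameter $r\leq|K|$ meets $F_k$ in volume $\ll r^{d-1}\min\{r,\rho_k\}(1+r/\Delta_k)$. So the normalized Lebesgue measure $\nu$ on $F_k\cap K$ satisfies
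\[
\nu(U)\ll\frac{r^d}{|K|^d}+\frac{r^{d-1+\vartheta}}{|K|^d}\Delta_k\rho_k^{-\vartheta}\ll\Bigl(\frac{r}{|K|}\Bigr)^{t}
\]
for all large $k$, with implied constants depending only on $d$. Summing this inequality over a covering, we see that each open set $\bigcup_{k\geq N}F_k$ satisfies Falconer's criterion. The left-hand side of~\eqref{eq:limsup} therefore belongs to $\Gcal^s$, and Theorem~\ref{thm:lip} follows.\qed

\begin{thebibliography}{99}

\bibitem{Dav} H.~Davenport, \emph{On some infinite series involving arithmetical functions}, Quart. J. Math. Oxford \textbf{8} (1937), 8--13.

\bibitem{DJ} A.~Durand and S.~Jaffard, \emph{Multivariate Davenport series}, in: Further Developments in Fractals and Related Fields, Birkh\"auser, 2013; arXiv:1205.2343.

\bibitem{Erd} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Fal} K.~J.~Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

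\bibitem{Has} J.~H\aa stad, \emph{Almost optimal lower bounds for small depth circuits}, Proc. 18th ACM Symposium on Theory of Computing (1986), 6--20.

\bibitem{HB} D.~R.~Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{II} M.~Izumi and S.~Izumi, \emph{On lacunary Fourier series}, Proc. Japan Acad. \textbf{41} (1965), no.~8.

\bibitem{Jaf97} S.~Jaffard, \emph{Old friends revisited: the multifractal nature of some classical functions}, J. Fourier Anal. Appl. \textbf{3} (1997), 1--22.

\bibitem{Jaf04} S.~Jaffard, \emph{On Davenport expansions}, in: Fractal Geometry and Applications: A Jubilee of Beno\^{\i}t Mandelbrot, Part~1, Proc. Sympos. Pure Math. \textbf{72}, Amer. Math. Soc., 2004.

\bibitem{JLZ} S.~Jaffard, L.~Liao and Q.~Zhang, \emph{Multivariate multifractal analysis of L\'evy functions. Part~II: Validity of the multifractal formalism}, arXiv:2505.09230.

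\bibitem{JN09} S.~Jaffard and S.~Nicolay, \emph{Pointwise smoothness of space-filling functions}, Appl. Comput. Harmon. Anal. \textbf{26} (2009), 181--199.

\bibitem{JN10} S.~Jaffard and S.~Nicolay, \emph{Space-filling functions and Davenport series}, in: Recent Developments in Fractals and Related Fields, Birkh\"auser, 2010.

\bibitem{LT} V.~Lecomte and L.-Y.~Tan, \emph{Sharper bounds on the Fourier concentration of DNFs}, arXiv:2109.04525.

\bibitem{Man} Y.~Mansour, \emph{An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution}, J. Comput. System Sci. \textbf{50} (1995), 543--550.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
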